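# A short proof of the Hare–Sidorov theorem on self-affine sets with interior points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hare and Sidorov proved that the attractor of the planar maps $v\mapsto Mv\pm u$ has non-empty interior when the eigenvalues of $M$ exceed explicit bounds. We give a short, self-contained proof with the same constants. A computation with a $2\times2$ determinant replaces the plane topology of earlier proofs, and one coordinate-free identity handles all three real cases. An independent appendix gives a short proof of their second result, on points with a unique address.

## 1. Introduction

Let $M$ be an invertible real $2\times2$ matrix whose eigenvalues have modulus less than $1$. Let $u$ be a vector such that $u$ and $Mu$ are linearly independent; this is the non-degeneracy assumption of [HS2]. The attractor of the maps $v\mapsto Mv\pm u$ is the compact set

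$$
A=\{\pi(a): a_0,a_1,\ldots\in\{-1,1\}\},\qquad \pi(a)=\sum_{j\ge0}a_jM^ju .
$$

We fix a norm on $\mathbb R^2$ for which $\|M\|<1$.

**Theorem** (Hare–Sidorov [HS2, Theorem 1.1]). *If both eigenvalues of $M$ have modulus at least $2^{-1/4}$, then $A$ has non-empty interior. More precisely, $A$ has non-empty interior in each of the following cases:*

1. *the eigenvalues are $\lambda,\mu$, with $0.832<\lambda<\mu<1$;*
2. *the eigenvalues are $-\lambda,\mu$, with $2^{-1/2}<\lambda<\mu<1$;*
3. *$M$ is a Jordan block with eigenvalue $\nu$, with $0.832<\nu<1$;*
4. *the eigenvalues are $\kappa,\bar\kappa\notin\mathbb R$, with $2^{-1/4}<|\kappa|<1$.*

We prove it in the following form. Theorem A gives the first sentence and case 4. Theorem B gives cases 1–3.

**Theorem A.** *If $|\det M|\ge2^{-1/2}$, then $A+2\mathbb Zu+2\mathbb ZMu=\mathbb R^2$, and $A$ has non-empty interior.*

**Theorem B.** *Suppose that the eigenvalues of $M$, counted with multiplicity, are either $\lambda,\mu$ with $0.832\le\lambda\le\mu$, or $-\lambda,\mu$ with $2^{-1/2}<\lambda\le\mu$. Then $0$ is an interior point of $A$.*

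### Previous proofs

*Non-real eigenvalues.* Splitting the series into even and odd terms gives $A=X+MX$, where $X$ is the attractor for $M^2$. In [HS2], $X$ is connected by [BH], and path connected by the Hahn–Mazurkiewicz theorem. The proof ends with Kleptsyn's theorem [K] on the sum of two paths. That theorem uses winding numbers, the Jordan curve theorem and a limiting argument about translation symmetries.

The sequel [HS3] obtains non-empty interior in $\mathbb R^d$ when $|\det M|\ge2^{-1/d}$. It follows the same plan, using the Jordan–Brouwer theorem.

The shortest route I know in the literature combines two results:

- the folklore volume condition for connectedness, which rests on Hata's criterion (see [SS, Section 2]);
- the theorem of Banakh, Jabłońska and Jabłoński on sums of continua [BJJ, Theorem 4].

The latter covers a cube by lattice translates of the sum, using a theorem of Holsztyński and Lifanov from dimension theory.

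*Real eigenvalues.* The determinant bound does not give the constants in cases 1–3. These come from a rounding algorithm of Güntürk [G], developed in [DJK] and [HS1]. In [HS2], case 1 is quoted from [HS1]. Cases 2 and 3 use a formula for $\pi$ in Jordan coordinates, differentiated generating functions, and an auxiliary matrix whose rank is checked in each case.

### What is new

The contribution is the proof. The constants are not improved.

- **The topological theorem on sums is removed.** Lemma 1 replaces it, and is proved by noting that two vectors on one line have determinant zero. No separation theorem, winding number, fixed-point theorem or dimension theory is used.
- **No connectedness theorem for attractors is needed.** We apply the volume argument to open approximations of $X$, in which polygonal paths exist automatically.
- **The real cases need no normal forms.** The rounding algorithm is verified by one vector identity, with no derivatives or rank condition. Cases 1 and 3 become a single inequality.

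I keep several ideas from earlier work: the even–odd splitting [HS2], the volume comparison [SS], lattice translates [BJJ], the rounding rule [G], and the polynomials of degrees $2$ and $8$ [HS1, HS2]. The identity in Lemma 1 is a special case of the classical degree formula for maps of the torus. For a sum of two paths the integral factorizes, so degree theory is unnecessary. I have not seen this observation used for the present problem.

Beyond elementary analysis and linear algebra, we use only the density of trigonometric polynomials among continuous periodic functions.

## 2. Proof of Theorem A

Write $e_1,e_2$ for the standard basis of $\mathbb R^2$.

**Lemma 1.** *Let $\gamma_1,\gamma_2:[0,1]\to\mathbb R^2$ be piecewise linear paths with $\gamma_j(1)-\gamma_j(0)=e_j$. Then every continuous $\mathbb Z^2$-periodic function $f$ satisfies*

$$
\int_{[0,1]^2}f(x)\,dx=\int_0^1\!\!\int_0^1 f\big(\gamma_1(s)+\gamma_2(t)\big)\,\det\big(\gamma_1'(s),\gamma_2'(t)\big)\,ds\,dt .
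$$

*Proof.* Both sides are linear in $f$ and continuous in the supremum norm. So we may take $f(x)=e^{2\pi i\,k\cdot x}$ with $k\in\mathbb Z^2$. Since $f(x+y)=f(x)f(y)$, the right side equals $\det(v_1,v_2)$, where

$$
v_j=\int_0^1f(\gamma_j(s))\,\gamma_j'(s)\,ds\in\mathbb C^2 .
$$

If $k=0$, then $v_j=e_j$ and both sides equal $1$. If $k\ne0$, then

$$
2\pi i\,k\cdot v_j=f(\gamma_j(1))-f(\gamma_j(0))=0 .
$$

Thus $v_1$ and $v_2$ lie on the complex line $k\cdot v=0$, and both sides equal $0$. ∎

*Proof of Theorem A.* Choose coordinates in which $2u=e_1$ and $2Mu=e_2$. Let $U_0$ be an open ball centred at $0$, and put

$$
U_{n+1}=(M^2U_n-u)\cup(M^2U_n+u). \tag{1}
$$

Take the ball so large that $\overline{U_1}\subset U_0$. By induction $\overline{U_{n+1}}\subset U_n$, so the areas of these bounded open sets strictly decrease. Each of the two sets on the right of (1) has at least half the area of $U_n$, because $(\det M)^2\ge\frac12$. Hence they meet. By induction, every $U_n$ is connected.

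Let $\varepsilon>0$. Every point of $U_n+MU_n$ has the form

$$
\sum_{j<2n}\pm M^ju+M^{2n}w,\qquad w\in U_0+MU_0 .
$$

Since $\|M\|<1$, we can fix $n\ge1$ so that all these points lie within $\varepsilon$ of $A$. By (1), $U_n$ contains two points $y-u$ and $y+u$. Being open and connected, it contains a piecewise linear path $\gamma$ from the first to the second.

Apply Lemma 1 with $\gamma_1=\gamma$, $\gamma_2=M\gamma$ and

$$
f(x)=\max\{\operatorname{dist}(x,A+\mathbb Z^2)-\varepsilon,\ 0\}.
$$

The right side of the identity is zero, because $f$ vanishes on $U_n+MU_n$. As $f$ is continuous and non-negative, $f\equiv0$.

Since $\varepsilon$ was arbitrary, $A+\mathbb Z^2$ is dense. It is closed because $A$ is compact, so it equals $\mathbb R^2$. In particular, finitely many translates of the closed set $A$ cover the unit square. A finite union of nowhere dense sets is nowhere dense, so $A$ has non-empty interior. ∎

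## 3. Proof of Theorem B

**Lemma 2.** *If $M^n=\alpha M+\beta I$ for some $n\ge2$ and real $\alpha,\beta$ with $2|\beta|-|\alpha|>1$, then $0$ is an interior point of $A$.*

*Proof.* Put $b=-\alpha/\beta$ and $c=1/\beta$. Then $bM+cM^n=I$ and $\eta:=2-|b|-|c|>0$. We show that $A$ contains every $x=x_0u+x_1Mu$ with $|x_0|,|x_1|\le\eta$.

Set $x_j=0$ for $j\ge2$ and $r_j=0$ for $j<0$. For $j=0,1,2,\ldots$, choose $a_j\in\{-1,1\}$ and $r_j\in[-1,1]$ such that

$$
a_j+r_j=x_j+b\,r_{j-1}+c\,r_{j-n}.
$$

This is possible because, inductively, the right side lies in $[-2,2]$. Multiply by $M^ju$ and sum over $j\ge0$. With $r=\sum_{j\ge0} r_jM^ju$, we obtain

$$
\pi(a)+r=x+(bM+cM^n)r=x+r .
$$

Hence $x=\pi(a)\in A$. ∎

*Proof of Theorem B.* If the eigenvalues are $-\lambda,\mu$, the Cayley–Hamilton theorem gives $M^2=(\mu-\lambda)M+\lambda\mu I$. Lemma 2 applies because

$$
2\lambda\mu-(\mu-\lambda)=2\lambda^2+(2\lambda-1)(\mu-\lambda)>1 .
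$$

Now let the eigenvalues be $\lambda\le\mu$, possibly equal. Dividing $t^8$ by $(t-\lambda)(t-\mu)$ leaves the remainder $\alpha t+\beta$, where

$$
\alpha=\sum_{i=0}^7\lambda^i\mu^{7-i}\ge8\lambda^7,\qquad \beta=\lambda^8-\alpha\lambda<0 .
$$

By Cayley–Hamilton, $M^8=\alpha M+\beta I$. Since $\lambda\ge0.832$ and $0.832^7=0.2759\ldots$, we have

$$
2|\beta|-\alpha=(2\lambda-1)\alpha-2\lambda^8\ \ge\ \lambda^7(14\lambda-8)\ >\ 0.275\cdot3.648\ >\ 1 .
$$

So Lemma 2 applies again. ∎

This completes the proof of the Hare–Sidorov theorem.

**Remark.** Section 2 also works in $\mathbb R^d$. Suppose that $u,Mu,\ldots,M^{d-1}u$ form a basis and $|\det M|\ge2^{-1/d}$. Replace $M^2$ by $M^d$ in (1), and use the $d$ paths $\gamma,M\gamma,\ldots,M^{d-1}\gamma$. Lemma 1 holds for $d$ paths, because $d$ vectors in the hyperplane $k\cdot v=0$ have determinant zero. This proves the main theorem of [HS3] as well.

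## Appendix. Points with a unique address

Nothing above depends on this appendix. An *address* of $x\in A$ is a sequence $a$ with $\pi(a)=x$. Let $\mathcal U$ be the set of points with exactly one address. We prove the second result of [HS2], Theorem 1.4 there. We follow its strategy of starting from extreme points, but avoid its computations of convex hulls.

**Theorem C.**

(i) *If no positive power of $M$ is a scalar matrix, then $\dim_H\mathcal U>0$.*

(ii) *Otherwise, let $q\ge1$ be least such that $M^q=cI$ for some $c$. Let $V$ be the set of real numbers with exactly one representation $\sum_{j\ge0}\pm|c|^j$. Then, for some point $p$,*

$$
p+Vu\ \subset\ \mathcal U\ \subset\ Vu+VMu+\dots+VM^{q-1}u .
$$

Case (ii) consists of the exceptional matrices of [HS2, Sections 4.3.2 and 4.4]. Their eigenvalues are either $\pm\lambda$, or non-real with argument a rational multiple of $\pi$. As in [HS2], the inclusions reduce this case to the one-dimensional problem treated in [GS].

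*Proof.* Since $u,Mu$ is a basis, $M^iu$ and $M^ju$ are parallel exactly when $M^{j-i}$ is scalar. We also use the following observation.

> $(*)$ Let $\ell$ be a linear functional with $a_j\ell(M^ju)\ge0$ for all $j$. If $\pi(b)=\pi(a)$, then $b_j=a_j$ whenever $\ell(M^ju)\ne0$.

Indeed, the sum $\sum_j(a_j-b_j)\ell(M^ju)$ is zero and has non-negative terms.

**Part (ii).** Take $\ell\ne0$ with $\ell(u)=0$. Then $\ell(M^ju)=0$ exactly when $q\mid j$. For $q\nmid j$, put $a_j=\operatorname{sign}\ell(M^ju)$, and let $p=\sum_{q\nmid j}a_jM^ju$. The first inclusion follows from $(*)$. For the second, write an arbitrary $\pi(a)$ as

$$
\sum_{i<q}\Big(\sum_{j\ge0}a_{qj+i}c^j\Big)M^iu .
$$

A second representation of any inner sum would give a second address.

**Part (i).** Call $a$ *good* if every address of $\pi(a)$ begins with $a_0$. Equivalently, the continuous function

$$
g(a)=\operatorname{dist}(\pi(a),\,MA-a_0u)
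$$

is positive at $a$. A non-zero functional now vanishes on at most one $M^ju$, and two addresses of a point cannot differ in exactly one place. So any $a$ satisfying the hypothesis of $(*)$ with $\ell\ne0$ is good.

*Claim.* There is a compact set $S$ of good sequences with the following property. For every $L$ there is a word $w$ such that, in any concatenation of the two words $(1,w)$ and $(-1,w)$, every block of length $L$ begins some member of $S$.

Assume the claim. By compactness, $g\ge2\delta$ on $S$ for some $\delta>0$. If $L$ is large, uniform continuity gives $g\ge\delta$ on every tail of every infinite concatenation $a$. Thus, if any sequence $b$ first differs from $a$ at place $j$, then

$$
\|\pi(a)-\pi(b)\|\ge\delta\,\|M^{-1}\|^{-j}.
$$

So all these points $\pi(a)$ lie in $\mathcal U$. By the same inequality, reading the freely chosen signs as binary digits defines a Hölder map from these points onto $[0,1]$. Hence $\dim_H\mathcal U>0$.

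*Proof of the claim for real eigenvalues.* Replacing $M$ by $-M$ multiplies the digits by $(-1)^j$ and does not change $\mathcal U$. So we may assume that the eigenvalues satisfy $-\mu<\lambda\le\mu$. Let $S$ be the set of sequences with at most one digit $-1$, and let $w$ consist of $L$ ones. Compactness and the block property are clear.

Suppose that $a\in S$ has $a_0=1$ and that $\pi(b)=\pi(a)$. A left eigenvector for $\mu$ does not vanish on $u$, and applying it gives

$$
\sum_j(1-b_j)\mu^j=\sum_j(1-a_j)\mu^j\le2\mu<2 .
$$

Hence $b_0=1$, and $a$ is good. The remaining sequence $(-1,1,1,\ldots)$ is good by $(*)$: take $\ell(u)=0$ and $\ell(Mu)=1$, so that $\ell(M^ju)=\sum_{i<j}\lambda^i\mu^{j-1-i}\ge0$.

*Proof of the claim for non-real eigenvalues.* Identify the plane with $\mathbb C$ so that $u=1$ and $M$ is multiplication by $\rho e^{i\theta}$. Here $\theta/\pi$ is irrational. Let $S$ be the set of $a$ for which some $\phi\in[0,2\pi]$ satisfies $a_j\sin(j\theta+\phi)\ge0$ for all $j$. This set is compact, and its members are good by $(*)$.

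Put $s_j=\operatorname{sign}\sin j\theta$ for $j\in\mathbb Z\setminus\{0\}$. With either choice $s_0=\pm1$, every tail $(s_{m+j})_{j\ge0}$, $m\in\mathbb Z$, lies in $S$. Choose $n>L$ with $e^{in\theta}$ so close to $1$ that $s_{n-j}=s_{-j}$ for $1\le j\le L$. Let $w=(s_1,\ldots,s_{n-1})$. A block of length $L$ in a concatenation contains at most one free sign. It is therefore a block of $(s_j)_{j\in\mathbb Z}$ for one of the two choices of $s_0$, as required. ∎
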